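\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{Rem}{Remark}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathcal C}

\title[Points of order $2g+1$ in odd characteristic]{Hyperelliptic curves in odd characteristic with many points of order $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $y^2=f(x)$, $\deg f=2g+1$, be a hyperelliptic curve of genus $g$ over an algebraically closed field of odd characteristic $p$, embedded in its Jacobian by means of the infinite point. We prove that it has at most $40000$ points of order $2g+1$, whatever $g$ and $p$ are, with a single family of exceptions: if $4g+1$ is a power of $p$, then $y^2=x^{2g+1}+1$ has exactly $4g+4$ such points. The bounds known before were $8g^2$ in general and $4g+4$ for $p>2g+1$.

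We also prove that there are at most four points of order $2g+1$ if $2g+1$ is divisible by a power of $p$ that exceeds $5$. This bound is attained unless $2g+1$ is itself a power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>2$, let $g\ge1$, and put $n=2g+1$. A monic polynomial $f\in K[x]$ of degree $n$ with simple roots defines a smooth projective curve $\CC_f:y^2=f(x)$ of genus $g$ with one infinite point $\infty$. We regard $\CC_f$ as a subvariety of its Jacobian, sending $P$ to the class of $(P)-(\infty)$.

The finite Weierstrass points have order $2$. By a theorem of Zarhin \cite{Z}, proved for $g=2$ by Boxall and Grant \cite{BG}, the orders $3,\dots,2g$ do not occur on $\CC_f$. We write $\nu(f)$ for the number of points of the next order, $2g+1$, and consider two questions:
\begin{itemize}
\item how large can $\nu(f)$ be?
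\item for which curves is it large?
\end{itemize}

The case $g=2$ was studied by Boxall, Grant, and Lepr\'evost \cite{BGL}. For arbitrary $g$, Bekker and Zarhin \cite{BZ1} proved that $\nu(f)\le2$ if $n$ is a power of $p$. For all other $n$ they showed that curves with $\nu(f)\ge4$ exist, and parameterized them. In \cite{BZ2} they proved that only finitely many curves of given genus $g\ge2$ have $\nu(f)\ge6$, provided that $n$ is a prime and $p$ is a primitive root modulo $n$; they proved the same in characteristic zero. Boxall \cite[Theorem 1.2 and Proposition 1.3]{Bo} obtained the upper bounds
$$\nu(f)\le 8g^2\ \text{ for all } p,\qquad \nu(f)\le 4g+4\ \text{ for } p>2g+1 .$$

In this paper we prove the following.

\begin{itemize}
\item[1.] If $4g+1$ is a power of $p$, then $y^2=x^{2g+1}+1$ has exactly $4g+4$ points of order $2g+1$ (Theorem \ref{example}).
\item[2.] For every other pointed curve $(\CC_f,\infty)$, of any genus and in any odd characteristic, $\nu(f)\le 40000$ (Theorem \ref{main}). This is the main result.
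\item[3.] One always has $\nu(f)\le 8g+4$. If $g\ge10^4$, then $\nu(f)\le4g+4$, with equality only for the curve of assertion 1 (Corollary \ref{linear}).
\item[4.] Let $2g+1=qm$, where $q>1$ is a power of $p$ and $p\nmid m$. Then $\nu(f)\le4m-2$. If $q\ge7$, then $\nu(f)\le4$ (Theorem \ref{four}).
\end{itemize}

For $m=1$ assertion 4 recovers the theorem of Bekker and Zarhin, and for $m>1$ their curves show that the bound $4$ is best possible. The constant $40000$ is not expected to be optimal. Whether $\nu(f)\le4g+4$ always holds is left open for finitely many pairs $(g,p)$.

The proof of assertion 2 is a variant of Stepanov's method of auxiliary polynomials \cite{St}, applied over the field $K(x)$. If there are many points of order $n$, with abscissas $a$, then many of the points $(a,(x-a)^n)\in K(x)^2$ lie on a plane curve of bounded degree that is at most quadratic in the second coordinate. We describe all such plane curves by a descent along the Frobenius map. The description yields a Pell equation, which determines $f$.

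The material is arranged in the following way. Section \ref{prel} recalls the criterion of \cite{BZ1} and draws some first consequences. Section \ref{exc} treats the exceptional curve and shows how to recognize it. The descent is carried out in Section \ref{rel}. Sections \ref{notdiv} and \ref{div} deal with the cases $p\nmid n$ and $p\mid n$ respectively, and the results are combined in Section \ref{final}.

\section{Preliminaries}\label{prel}

For $a\in K$ we put $\ell_a=x-a$. Let $A$ be the set of abscissas of the points of order $n$ on $\CC_f$, so that $\nu(f)=2\,\#A$. By \cite[Theorem 1 and its proof]{BZ1}, $a\in A$ if and only if there is $v_a\in K[x]$ such that
\begin{equation}\label{crit}
f=\ell_a^n+v_a^2,\qquad \deg v_a\le g,\qquad v_a(a)\ne0 .
\end{equation}
We fix such a $v_a$ for each $a\in A$. Nothing else about the Jacobian will be needed.

If $p\nmid n$, then we put
$$\varphi=x-\frac{nf}{f'},\qquad L_a=nf-\ell_af',\qquad w_a=nv_a-2\ell_av_a' .$$
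Since $f$ and $f'$ are coprime, the rational function $\varphi$ has degree $2g$. It is finite at infinity, and we put $A_0=A\setminus\{\varphi(\infty)\}$.

\begin{lem}\label{basic}
Suppose that $p\nmid n$.
\begin{itemize}
\item[(i)] For $a\in A$ we have $L_a=(a-\varphi)f'=v_aw_a$ and $L_a(a)\ne0$. The polynomials $L_a$ are coprime to each other and to $ff'$.
\item[(ii)] If $a\in A_0$, then $\deg v_a=\deg w_a=g$.
\item[(iii)] $\#A\le2n$.
\end{itemize}
\end{lem}

\begin{proof}
The identities in (i) follow from \eqref{crit}, and $L_a(a)=nf(a)\ne0$. A common root of $L_a$ and one of $L_b$ ($b\ne a$), $f$, $f'$ would be a common root of $f$ and $f'$. If $a\in A_0$, then $\deg L_a=\deg f'=2g$, which gives (ii).

Modulo $v_a$ we have $f\equiv\ell_a^n$ and $f'\equiv n\ell_a^{n-1}$. Hence the pairwise coprime polynomials $v_a$ divide $(f')^n-n^nf^{n-1}$. This polynomial is nonzero and has degree less than $2gn$. By (ii), $\#A_0<2n$.
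\end{proof}

\section{A curve with $4g+4$ points of order $2g+1$}\label{exc}

\begin{thm}\label{example}
Suppose that $q=4g+1$ is a power of $p$ and $f=x^n+1$. Then $A$ consists of $0$ and the $n$th roots of unity. In particular, $\nu(f)=4g+4$.
\end{thm}

\begin{proof}
We have $2n=q+1$, so $p\nmid n$. Clearly, $0\in A$. The polynomial $((s+1)^n-(s-1)^n)/\sqrt2$ is even, so it equals $v(s^2)$ with $\deg v\le g$. We have $v(1)\ne0$ and
$$v(s^2)^2+(s^2-1)^n=\frac{(s+1)^{q+1}+(s-1)^{q+1}}2=s^{q+1}+1=f(s^2).$$
Thus $1\in A$, and by symmetry $A$ contains all $n$th roots of unity.

Conversely, let $a\in A$ and $a\ne0$. Here $\varphi=-x^{1-n}$, so $a\in A_0$ and $v_a$ has a root $x_0$. The equalities $\varphi(x_0)=a$ and $f'(x_0)=n(x_0-a)^{n-1}$ say that
$$ax_0^{n-1}=-1,\qquad (1-a/x_0)^{n-1}=1 .$$
Since $2(n-1)=q-1$, the second one gives $a/x_0\in\mathbb F_q^*$. Hence $(a/x_0)^{n-1}=\pm1$, and the first one gives $a^n=\mp1$. As $f(a)\neq0$, we get $a^n=1$.
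\end{proof}

\begin{thm}\label{recognize}
Suppose that $p\nmid n$, $g\ge2$, and $L_a^2$ divides $f^2-\ell_a^{2n}$ for three distinct $a\in A_0$. Then $4g+1$ is a power of $p$, and $f=(x-\gamma)^n+c$ for some $\gamma\in K$, $c\in K^*$.
\end{thm}

\begin{proof}
Let $a$ be one of the three elements. Since $f-\ell_a^n=v_a^2$ and $\deg w_a=g$, we have
\begin{equation}\label{plus}
f+\ell_a^n=\kappa^2(x-\gamma_a)w_a^2
\end{equation}
with $\kappa\in K^*$ and $\gamma_a\in K$. Here $\gamma_a\ne a$, because $f(a)\ne0$. Put
$$x=\gamma_a+s^2,\qquad s_0^2=a-\gamma_a,\qquad Y(s)=\kappa sw_a(x)+v_a(x).$$
Then $\deg Y=n$ and $-Y(s)Y(-s)=2(s^2-s_0^2)^n$. Since $Y(s_0)+Y(-s_0)=2v_a(a)\ne0$, only one of $\pm s_0$ is a root of $Y$. So $Y^2=2(s+s_0)^{2n}$ for a suitable choice of $s_0$. Now $4f=Y(s)^2+Y(-s)^2$ gives
\begin{equation}\label{cheb}
f=\sum_{j=0}^n\binom{2n}{2j}(a-\gamma_a)^j(x-\gamma_a)^{n-j}.
\end{equation}

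By \eqref{plus}, $f^2-\ell_a^{2n}=\kappa^2(x-\gamma_a)L_a^2$. At a root of $f$ neither side vanishes, and $L_a'/L_a=f''/f'-(n-1)/\ell_a$. Taking logarithmic derivatives, we find that
$$\frac{2f''}{f'}=\frac{4n-2}{x-a}-\frac1{x-\gamma_a}\quad\text{at every root of } f.$$
The difference of two of the right-hand sides has a numerator of degree at most $3$, whereas $f$ has $n\ge5$ roots. So the right-hand side is the same rational function for all three $a$. It has at most two poles. Therefore $4n-2=0$ in $K$, and $\gamma_a$ does not depend on $a$.

After a translation we may assume that $\gamma_a=0$. Let $\zeta\ne1$ be the ratio of two of our three elements. By \eqref{cheb}, $\zeta^j=1$ whenever $p\nmid\binom{2n}{2j}$. Write $2n$ as a sum of powers of $p$, each taken at most $p-1$ times. Suppose that there are at least three summands $u_1,u_2,u_3$. By Lucas' theorem, $p\nmid\binom{2n}{u_i+u_j}$ for $i\ne j$. Since
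$$u_1=\frac{u_1+u_2}2+\frac{u_1+u_3}2-\frac{u_2+u_3}2,$$
we get $\zeta^{u_1}=1$, that is, $\zeta=1$, which is false. As $2n$ is even and prime to $p$, it follows that $2n=q+1$, where $q$ is a power of $p$. Now \eqref{cheb} reads $f=x^n+a^n$.
\end{proof}

\section{Algebraic relations between $a$ and $(x-a)^N$}\label{rel}

In this section $N$ is any positive integer and $f$ plays no role. Put $k=K(x)$. For a finite set $Z\subset K$ we write
$$Z^{(N)}=\{(a,\ell_a^N)\mid a\in Z\}\subset k^2 .$$
We say that a polynomial in $k[t,z]$ has \emph{type $D$} if its degree is at most $D$ in $t$ and at most $2$ in $z$.

\begin{lem}\label{alt}
Let $\#Z>D$. Then one of the following holds.
\begin{itemize}
\item[(i)] There is a subset $Z_1\subset Z$ of $3(D+1)$ elements such that the matrix $(a^i\ell_a^{Nl})$, with rows indexed by $a\in Z_1$ and columns by $0\le i\le D$, $0\le l\le2$, has nonzero determinant.
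\item[(ii)] An irreducible polynomial of type $D$ vanishes on $Z_1^{(N)}$ for some $Z_1\subset Z$ with $\#Z_1\ge(\#Z-D)/2$.
\end{itemize}
\end{lem}

\begin{proof}
If (i) fails, then a nonzero polynomial of type $D$ vanishes on $Z^{(N)}$. Its irreducible factors in $k[t]$ account for at most $D$ points, and it has at most two other irreducible factors.
\end{proof}

\begin{thm}\label{structure}
Let $D\ge1$ and $\#Z\ge100D$, and let $Q$ be an irreducible polynomial of type $D$ that vanishes on $Z^{(N)}$. Let $F$ be the fraction field of $k[t,z]/(Q)$ and $E$ the algebraic closure of $K(t)$ in $F$. Put $\delta=[E:K(t)]$ and $d=[F:E(x)]$, so that $d\delta=\deg_zQ\in\{1,2\}$. Then in $F$
\begin{equation}\label{product}
z^d=\prod_{j\in I}(x^{p^j}-\sigma_j)^{e_j},
\end{equation}
where $I$ is a finite set of nonnegative integers, $\sigma_j\in E\setminus K$, $e_j\in\mathbb Z$, and the following conditions hold.
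\begin{itemize}
\item[(i)] $\sum e_jp^j=dN$ and $\sum|e_j|\,[E:K(\sigma_j)]\le2D$.
\item[(ii)] There is a set $Z'\subset Z$ with $\#Z'\ge\#Z-2D$, and for each $a\in Z'$ a place $b_a$ of $E/K$, such that $t(b_a)=a$ and $\sigma_j(b_a)=a^{p^j}$ for all $j\in I$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Z'$ be the set of $a\in Z$ such that $\partial Q/\partial z\ne0$ at $(a,\ell_a^N)$. The other $a\in Z$ are roots of the discriminant of $Q$ if $\deg_zQ=2$, and of its leading coefficient if $\deg_zQ=1$. So $\#Z'\ge\#Z-2D\ge98D$. Each $a\in Z'$ gives a $k$-embedding $F\subset k((t-a))$, and hence a place of $F/k$ of degree one. We write $u(a)$ for the value of $u\in F$ at this place, and $b_a$ for the restriction of the place to $E$.

For $u\in F$ let $\deg u$ be the degree of the polar divisor of $u$ in $F/k$. Thus $\deg t\le2$ and $\deg z\le D$. An element of degree less than $98D$ that vanishes at all $a\in Z'$ is zero.

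\smallskip
\emph{Step 1. Derivations.}
For $j\ge0$ put $X=x^{p^j}$ and
$$F_j=K(t)F^{p^j}=K(X,t,z^{p^j}).$$
This is a separable extension of $K(X,t)$ of degree $\deg_zQ$. It contains $E$, since $E/K(t)$ is separable. Also $F_j\cap E(x)=E(X)$, since $E(x)/E(X)$ is purely inseparable. Let $\partial$ be the $K(t)$-derivation of $F_j$ with $\partial X=1$. Its kernel is $F_{j+1}$, which has index $p$ in $F_j$. Our embeddings send $F_j$ into $K(X)((t-a))$. By the uniqueness of extensions of derivations, $\partial$ acts there on the coefficients. So $\partial$ commutes with evaluation at $a$.

We claim that
\begin{equation}\label{logder}
\deg(\partial U/U)\le4\deg U\qquad(U\in F_j^*).
\end{equation}
Indeed, let $R\in K(X)[t,u]$ be irreducible with $R(t,U)=0$. It is separable of degree at most $2$ in $u$, so it remains irreducible over the purely inseparable extension $k$ of $K(X)$. Hence $\deg_tR\le\deg U$. We have
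$$\frac{\partial U}{U}=-\frac{R_X(t,U)}{UR_u(t,U)},$$
where the subscripts denote partial derivatives. The poles of both the numerator and the denominator are bounded by the divisor $(\deg U)(t)_\infty+2(U)_\infty$, whose degree is at most $4\deg U$. This proves \eqref{logder}.

\smallskip
\emph{Step 2. The induction hypothesis.}
Let $G$ be the norm of $z$ from $F$ to $E(x)$. Its degree in the function field $E(x)/k$ is at most $D$. We construct integers $e_0,e_1,\dots$ and, whenever $e_i\ne0$, an element $\sigma_i\in E$ with $\sigma_i(a)=a^{p^i}$ for all $a\in Z'$. In the notation
$$M_j=\prod_{i<j,\ e_i\ne0}(x^{p^i}-\sigma_i)^{e_i},\qquad U_j=z^d/M_j,\qquad G_j=G/M_j,$$
they will have the following properties.
\begin{itemize}
\item[(a)] $U_j,G_j\in F_j$, and there is $N_j\in\mathbb Z$ such that $U_j(a)=(x^{p^j}-a^{p^j})^{N_j}$ for all $a\in Z'$.
\item[(b)] The polynomials $x^{p^i}-\sigma_i\in E[x]$ that occur in $M_j$ are coprime to each other and to the numerator and denominator of $G_j$.
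\end{itemize}
These properties hold for $j=0$ with $N_0=dN$.

The polynomial $x^{p^i}-\sigma_i$ is a power of a single irreducible polynomial in $E[x]$. A place of $E(x)/k$ at which it vanishes is trivial on $E$, because the value of $\sigma_i$ there is transcendental over $K$. So its divisor of zeros, which has degree $[E:K(\sigma_i)]$, is supported at the place defined by that irreducible polynomial. By (b), these divisors, multiplied by the $e_i$, are disjoint parts of the divisor of $G$. Therefore
\begin{equation}\label{budget}
\sum_{i<j,\ e_i\ne0}|e_i|\,[E:K(\sigma_i)]\le2D .
\end{equation}
Consequently, $\deg M_j\le4D$, $\deg U_j\le6D$, and $\deg(\partial U_j/U_j)\le24D$.

\smallskip
\emph{Step 3. From $j$ to $j+1$.}
By (a), the value of $\partial U_j/U_j$ at $a\in Z'$ is $N_j/(X-a^{p^j})$. If $p\mid N_j$, then it follows that $\partial U_j=0$.

If $p\nmid N_j$, then we put $\sigma_j=X-N_jU_j/\partial U_j$. This element has degree at most $24D$, and $\sigma_j(a)=a^{p^j}$. The irreducible relation between $t$ and $\sigma_j$ over $k$ may be written as
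$$\sum_ix^iS_i(t,\sigma_j)=0,\qquad S_i\in K[t,s],\quad \deg_tS_i\le24D,\quad \deg_sS_i\le2 .$$
Evaluating at $a\in Z'$, we get $S_i(a,a^{p^j})=0$ for all $i$. Since $S_i(t,\sigma_j)\in F$ has degree at most $96D$, it is zero. Hence $\sigma_j\in E$, and $\partial U_j/U_j=N_j/(X-\sigma_j)$.

In both cases $\partial U_j/U_j\in E(X)$. The norm of $U_j$ to $E(x)$ is $G_j^d$, and the Galois group of $F/E(x)$ preserves $F_j$ and commutes with $\partial$. As $p\nmid d$, we obtain
$$\partial G_j/G_j=\partial U_j/U_j .$$
If $p\mid N_j$, then we put $e_j=0$. Otherwise let $e_j$ be the order of $G_j\in E(X)$ at $X=\sigma_j$. Comparing residues, we get $e_j\equiv N_j\pmod p$. In particular, $e_j\ne0$, so by (b) the polynomial $x^{p^j}-\sigma_j$ is coprime to the earlier ones. In both cases (b) holds for $j+1$. Moreover, $\partial U_{j+1}=\partial G_{j+1}=0$, so (a) holds with $N_{j+1}=(N_j-e_j)/p$.

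\smallskip
\emph{Step 4. Termination.}
By \eqref{budget}, only finitely many $e_j$ are nonzero. So for large $j$ the integer $N_j$ is divisible by every power of $p$, that is, $N_j=0$. Then $U_j-1$ vanishes on $Z'$, whence $U_j=1$. This is \eqref{product}. Finally, $dN=\sum_{i<j}e_ip^i+p^jN_j$ for every $j$.
\end{proof}

\section{Characteristic prime to $2g+1$}\label{notdiv}

Throughout this section $p\nmid n$.

\subsection{The case when $\varphi$ is separable}

Suppose that $\varphi'\ne0$. Let $\xi$ be a new variable and
$$\Phi(x,\xi)=f(\xi)\left(\frac{x-\varphi(\xi)}{\xi-\varphi(\xi)}\right)^n=f(\xi)\left(1+\frac{(x-\xi)f'(\xi)}{nf(\xi)}\right)^n .$$
The second expression shows that
\begin{equation}\label{tangent}
\Phi(x,\xi)\equiv f(x)\pmod{(\xi-x)^2}.
\end{equation}
For $P\in k[t,z]$ we put $P^*=P(\varphi(\xi),\Phi(x,\xi))\in k(\xi)$, and write $\ord P\in\mathbb Z_{\ge0}\cup\{\infty\}$ for the order of $P^*$ at $\xi=x$. Since $\varphi'\ne0$, we have $\ord(t-\varphi(x))=1$.

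\begin{lem}\label{key}
Let $Z\subset A_0$. If a polynomial $P_0$ of type $D$ vanishes on $Z^{(n)}$, then
$$\ord P_0\ge\frac gn\,\#Z-\frac{5D}4-20 .$$
\end{lem}

\begin{proof}
Put $\rho=\#Z$, $\mu=\ord P_0$, and $D'=D+11$. We may assume that $\mu$ is finite. Let $W$ be the $k$-space of polynomials of type $D'$ that vanish on $Z^{(n)}$, and let $W_j=\{P\in W\mid\ord P\ge j\}$. Each quotient $W_j/W_{j+1}$ has dimension at most one. Let $J$ be the set of $j<\mu+12$ for which it is nonzero. The polynomials $(t-\varphi(x))^iP_0$ show that $J$ contains $\mu,\dots,\mu+11$.

For a large integer $h$, let $V$ be the $K$-span of the monomials $x^ut^iz^l$ with $i\le D'$, $l\le2$, and $u+nl\le h$. Then $\dim_KV=3(D+12)(h+1-n)$. The space $W$ is defined by the vanishing at $3(D+12)-\dim_kW$ suitable points of $Z^{(n)}$. Each point imposes at most $h+1$ linear conditions on $V$. Hence
\begin{equation}\label{lower}
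\dim_K(W\cap V)\ge(h+1)\dim_kW-3(D+12)n .
\end{equation}

For $P\in W\cap V$ write $P^*=\sum_jc_j(\xi)(x-\xi)^j$. By the second expression for $\Phi$, the coefficient $c_j$ is a $K$-linear combination of the functions
$$\xi^u\varphi(\xi)^if(\xi)^l\bigl(f'(\xi)/f(\xi)\bigr)^e,\qquad i\le D',\quad u+nl\le h,\quad e\le j .$$
Since $\varphi$ is finite at infinity, $(f')^{D'}f^jc_j$ is a polynomial in $\xi$ of degree at most $h+n(D'+j)$.

Let $a\in Z$. In the ring $K[\xi]/(v_a(\xi))$ the elements $f(\xi)$ and $f'(\xi)$ are invertible, $\varphi(\xi)=a$, and $f(\xi)=(\xi-a)^n$. By the first expression for $\Phi$, over this ring we have $\Phi=(x-a)^n$, and so $P^*=P(a,\ell_a^n)=0$. Hence $(f')^{D'}f^jc_j$ is divisible by $\prod_{a\in Z}v_a(\xi)$, which has degree $g\rho$. The kernel of $P\mapsto c_j$ on $W_j\cap V$ is $W_{j+1}\cap V$. So for $j\in J$ and large $h$
$$\dim_K\frac{W_j\cap V}{W_{j+1}\cap V}\le h+1+n(D'+j)-g\rho .$$
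An element of $W_{\mu+12}$ is determined by its coefficients at a suitable fixed set of $\dim_kW-\#J$ monomials $t^iz^l$. Therefore
$$\dim_K(W_{\mu+12}\cap V)\le(h+1)(\dim_kW-\#J).$$
Adding these inequalities and comparing with \eqref{lower}, we get
$$\sum_{j\in J}\left(\frac{g\rho}n-D'-j\right)\le3D+36 .$$
Suppose that $g\rho/n>\mu+5D/4+20$. Then the terms with $j<\mu$ are positive, and the sum of the other twelve exceeds
$$\sum_{i=0}^{11}\left(\frac D4+9-i\right)=3D+42 .$$
This is a contradiction.
\end{proof}

\begin{thm}\label{separable}
Suppose that $p\nmid n$, $\varphi'\ne0$, and $\#A>20000$. Then $4g+1$ is a power of $p$, and $f=(x-\gamma)^n+c$ for some $\gamma\in K$, $c\in K^*$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(iii), $n>10000$, so $g/n>0.499$.

\smallskip
\emph{Step 1. A relation of bounded degree.}
We apply Lemma \ref{alt} to $A_0$ with $N=n$ and $D=90$. Suppose that its case (i) holds, with a set $Z_1$ of $273$ elements. Then for $l=0,1,2$ there is a polynomial $P_l$ vanishing on $Z_1^{(n)}$ such that $P_l-t^{91}z^l$ has type $90$. Consider the matrix of coefficients of $P_0,P_1,P_2$ with respect to $1,z,z^2$. Its determinant is monic of degree $273$ in $t$ and vanishes on $Z_1$. So it equals $\prod_{a\in Z_1}(t-a)$ and is nonzero at $t=\varphi(x)$. Hence $P_l(\varphi(x),f(x))\ne0$ for some $l$, that is, $\ord P_l=0$. But Lemma \ref{key} gives
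$$\ord P_l\ge0.499\cdot273-\tfrac54\cdot91-20>0 .$$
Thus case (ii) holds: an irreducible $Q$ of type $90$ vanishes on $Z^{(n)}$ for some $Z\subset A_0$ with $\#Z\ge9000$. We apply Theorem \ref{structure} to $Q$ and keep its notation.

\smallskip
\emph{Step 2. A divisibility.}
By Lemma \ref{key}, $\ord Q>4000$. A nonzero polynomial in $k[t]$ has order at most its degree. Hence $\ord(\partial Q/\partial z)\le90$. Indeed, if $\deg_zQ=1$, then $\partial Q/\partial z$ lies in $k[t]$, and if $\deg_zQ=2$, then its square is congruent modulo $Q$ to the discriminant of $Q$. By Hensel's lemma, $Q(\varphi(\xi),z)$ has a root in $k[[\xi-x]]$ that is congruent to $\Phi$ modulo $(\xi-x)^2$. In view of \eqref{tangent}, we obtain a place of $F/k$ of degree one at which $t-\varphi$ has a simple zero and $z-f$ has a zero of order at least $2$. Here and below $\varphi=\varphi(x)$ and $f=f(x)$.

Since $\varphi\notin K$, this place is trivial on $K(t)$, and hence on $E$. It therefore defines a $K$-embedding $E\to k$ that sends $t$ to $\varphi$. By L\"uroth's theorem, $E=K(b)$. We choose $b$ finite at all the places $b_a$ and identify $b_a$ with the value of $b$ there. Let $\beta=\beta_0/\beta_1$ be the image of $b$ in $k$, written in lowest terms. The rational function $t=t(b)$ has degree $\delta$, so
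$$\varphi=t(\beta),\qquad\deg\beta=2g/\delta .$$

Clearing the denominators of the $\sigma_j$ in \eqref{product}, we write $z^d=G_+/G_-$ with $G_\pm\in K[x,b]$. By Theorem \ref{structure}, this can be done so that for each $a\in Z'$ the polynomial $G_-(x,b_a)$ is a nonzero constant times a power of $\ell_a$, and $G_+(x,b_a)=\ell_a^{dn}G_-(x,b_a)$. Our place restricts to the place $b=\beta$ of $k(b)$. It is unramified over it, because $t-\varphi\in k(b)$ is a uniformizer. Hence $(b-\beta)^2$ divides $G_+-f^dG_-$ in $k[b]$. By Gauss's lemma, $(\beta_1b-\beta_0)^2$ divides it in $K[x,b]$.

For $a\in Z'$ put $\Lambda_a=b_a\beta_1-\beta_0$. We have $t(b_a)=a$, while $\varphi(a)\ne a$ by Lemma \ref{basic}(i), and $\varphi(\infty)\ne a$. So $\beta(a)\ne b_a$ and $\beta(\infty)\ne b_a$. This means that $\Lambda_a$ is coprime to $\ell_a$ and has degree $2g/\delta$. Substituting $b=b_a$, we conclude that
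\begin{equation}\label{divides}
\Lambda_a^2\ \text{ divides }\ f^d-\ell_a^{dn}\qquad(a\in Z').
\end{equation}

\smallskip
\emph{Step 3. The three cases.}
If $d=\delta=1$, then \eqref{divides} is impossible, since $\deg\Lambda_a^2=4g$ and $\deg(f-\ell_a^n)=2g$.

Let $d=1$ and $\delta=2$. By \eqref{divides}, $v_a$ is a constant multiple of $\Lambda_a$, so it lies in the two-dimensional space $U=K\beta_0+K\beta_1$. The polynomial $L_a=v_aw_a$ is the numerator of $a-t(\beta)$. Hence it is a binary quadratic form in $\beta_0,\beta_1$, one of whose linear factors is $\Lambda_a$. Thus $w_a\in U$, and therefore
$$\ell_av_a'=\mu_a\beta_0+\eta_a\beta_1\qquad\text{with }\mu_a,\eta_a\in K .$$
Take three elements of $Z'$. The corresponding $v_a$ are nonconstant and pairwise coprime, so they satisfy a relation $\sum\lambda_av_a=0$ with all $\lambda_a\in K^*$. Differentiating, we get
$$\beta_0\sum\frac{\lambda_a\mu_a}{x-a}+\beta_1\sum\frac{\lambda_a\eta_a}{x-a}=0 .$$
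Since $\deg\beta=g>2$, both sums vanish. So $v_a'=0$ for our three polynomials, which span $U$. This gives $\beta'=0$ and $\varphi'=0$, contrary to the assumption.

Hence $d=2$ and $\delta=1$. Then $\Lambda_a$ is a constant multiple of $L_a$, and \eqref{divides} allows us to apply Theorem \ref{recognize}.
\end{proof}

\subsection{The case when $\varphi$ is inseparable}

Here a direct argument is available. Its last part is the usual proof of the Mason--Stothers theorem by the Riemann--Hurwitz formula.

\begin{thm}\label{inseparable}
If $p\nmid n$ and $\varphi'=0$, then $\#A\le1029$.
\end{thm}

\begin{proof}
Write $\varphi=(S/R)^q$, where $q>1$ is a power of $p$, the polynomials $R,S$ are coprime, $R$ is monic, and $RS'-R'S\ne0$. Then $f'=nR^q$ and
$$f=xR^q-S^q,\qquad n=qm+1,\qquad\text{where } m=\deg R\ge\deg S .$$
Let $a\in A_0$ and $\alpha=a^{1/q}$. We have $L_a=-n(S-\alpha R)^q$. By Lemma \ref{basic}, the polynomials $S-\alpha R$ have degree $m$ and are pairwise coprime, and $S-\alpha R$ does not vanish at $a$. Write
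\begin{equation}\label{BC}
R-\ell_a^m=G_aB_a,\qquad S-\alpha\ell_a^m=G_aC_a
\end{equation}
with coprime polynomials $B_a,C_a$. Put $\kappa_a=C_a-\alpha B_a$ and $m_a=\deg\kappa_a$. Then $S-\alpha R=G_a\kappa_a$. Since $\deg(R-\ell_a^m)<m$, we have $\deg B_a<m_a=\deg C_a$.

The polynomial $h_a=xB_a^q-C_a^q$ has degree $qm_a$. Its roots are simple, because $h_a'=B_a^q$. By \eqref{crit}, $v_a^2=G_a^qh_a$. As $q$ is odd, $G_a=h_as_a^2$ for some polynomial $s_a$. Hence
\begin{equation}\label{degrees}
m=(q+1)m_a+2\deg s_a .
\end{equation}
The $s_a$ are pairwise coprime and divide $RS'-R'S$, so $\sum\deg s_a\le2m$.

\smallskip
\emph{Case $q\le31$.} Put $B=fR'-mR^{q+1}$ and $C=fS'-mR^qS$. These polynomials have degree at most $(q+1)m$. They are not both zero, since $RC-SB=f(RS'-R'S)$. So $h=xB^q-C^q\ne0$. At a root of $h_a$ we have $G_a=0$, and so $R=\ell_a^m$, $S=\alpha R$, and $f=\ell_aR^q$. Differentiating \eqref{BC} and multiplying by $f$, we find that $B=fG_a'B_a$ and $C=fG_a'C_a$ at this root. Hence it is a root of $h$.

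Thus $\prod h_a$ divides $h$, whose degree is at most $q(q+1)m+1$. It follows that $\sum m_a\le(q+1)m$. Summing \eqref{degrees} over $A_0$, we get $\#A_0\le(q+1)^2+4\le1028$.

\smallskip
\emph{Case $q>31$.} Then $q\ge37$, and $m_a\le m/38$ by \eqref{degrees}. Suppose that $\#A_0\ge4$. If $m_a=0$, then $B_a=0$ and $R=\ell_a^m$, which happens for at most one $a$. So we may choose $a_1\in A_0$ such that $\kappa_{a_1}$ has a root $x_0$, and then distinct $a_2,a_3\in A_0\setminus\{a_1,x_0\}$. Notice that $x_0\ne a_1$. We write the index $i$ in place of $a_i$.

Put $\Delta_1=B_2C_3-B_3C_2$ and define $\Delta_2,\Delta_3$ cyclically, so that
\begin{equation}\label{cramer}
\sum\Delta_iB_i=\sum\Delta_iC_i=0 .
\end{equation}
By \eqref{BC}, $C_iR-B_iS=\kappa_i\ell_i^m$. No two of these three polynomials are proportional over $K$, because $m_i<m$. Hence all $\Delta_i\ne0$. The polynomials $T_i=\Delta_i\kappa_i\ell_i^m$ satisfy $T_1+T_2+T_3=0$, and $\deg(\Delta_i\kappa_i)\le3m/38$.

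So $u=-T_1/T_2$ has degree at most $41m/38$, and it takes the values $0,\infty,1$ at $a_1,a_2,a_3$ with multiplicities at least $35m/38$. Write $u=u_0^{p^j}$ with $u_0$ separable of degree $e$. The Riemann--Hurwitz formula gives
$$3\left(\frac{35e}{41}-1\right)\le2e-2,$$
whence $e=1$. So $u$ takes the values $0,\infty,1$ nowhere else, and $T_1,T_2,T_3$ have the same order at $x_0$. Since $\kappa_1$ vanishes at $x_0$ and $\kappa_2,\kappa_3$ do not, $\Delta_2$ and $\Delta_3$ have greater order there than $\Delta_1$. By \eqref{cramer}, $B_1(x_0)=C_1(x_0)=0$, which is impossible. Therefore $\#A_0\le3$.
\end{proof}

\section{Characteristic dividing $2g+1$}\label{div}

In this section $n=qm$, where $q>1$ is a power of $p$ and $p\nmid m$. For distinct $a,b\in A$, equation \eqref{crit} gives
\begin{equation}\label{pdiv}
f'=2v_av_a'\ne0,\qquad v_a^2-v_b^2=(\ell_b^m-\ell_a^m)^q .
\end{equation}
The polynomial $\ell_b^m-\ell_a^m$ has degree $m-1$ and simple roots. In particular,
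\begin{equation}\label{large}
\deg v_a\ge q(m-1)/2\quad\text{for all } a\in A\text{ with at most one exception}.
\end{equation}

Given a nonempty set $Z\subset A$ and $\xi\in K$, let $s(\xi)$ be the number of $a\in Z$ with $v_a(\xi)=0$. This condition on $a$ is equivalent to $(\xi-a)^m=f(\xi)^{1/q}$, and it implies that $a\ne\xi$. If $v_a$ and $v_b$ both vanish at $\xi$, then $v_a^2-v_b^2$ has odd order $q$ there. So all the $v_a$ ($a\in Z$) that vanish at $\xi$ have the same order $e(\xi)$ at $\xi$, and
$$e(\xi)\le(q-1)/2\qquad\text{if } s(\xi)\ge2 .$$
Let $\mu=\min_{a\in Z}\deg v_a$. By \eqref{pdiv}, $f'$ has degree at most $2\mu-1$ and order at least $2e(\xi)-1$ at $\xi$. Summing over all $\xi$ with $s(\xi)\ge1$, we obtain
\begin{equation}\label{counts}
\sum e(\xi)<2\mu,\qquad\sum e(\xi)s(\xi)\ge\mu\,\#Z .
\end{equation}

The auxiliary polynomial in the next proof is of the kind used by Hanson and Petridis \cite{HP}.

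\begin{lem}\label{triple}
Let $a_1,a_2,a_3\in K$ be distinct. Then the equations $\ell_{a_1}^m=\ell_{a_2}^m=\ell_{a_3}^m$ have at most $(m-1)/2$ common solutions.
\end{lem}

\begin{proof}
We may assume that $a_1=0$. Choose $\lambda_i\in K^*$ with $\sum\lambda_i=\sum\lambda_ia_i=0$. The polynomial $\sum\lambda_i\ell_{a_i}^{m+1}$ has degree at most $m-1$, and both it and its derivative vanish at every common solution. It remains to check that it is nonzero. Write $m+1=p^jr$ with $p\nmid r$. Then $r$ is even, so $r\ge2$. If the polynomial were zero, then $x^r,\ell_{a_2}^r,\ell_{a_3}^r$ would be linearly dependent over $K$. The coefficients of $1$ and $x$ show that they are not.
\end{proof}

\begin{thm}\label{four}
Let $2g+1=qm$, where $q>1$ is a power of $p$ and $p\nmid m$. Then $\nu(f)\le4m-2$. If $q\ge7$, then $\nu(f)\le4$.
\end{thm}

\begin{proof}
Since $s(\xi)\le m$, the inequalities \eqref{counts} with $Z=A$ give $\#A<2m$.

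Suppose now that $Z=\{a_1,a_2,a_3\}\subset A$ has three elements, and put $v=v_{a_1}v_{a_2}v_{a_3}$. By \eqref{large} and the inequality $\deg f'\le2\mu-1$,
$$\deg v-\deg f'\ge q(m-1)/2+1 .$$
The order of $v/f'$ at $\xi\in K$ is at most $0$ if $s(\xi)\le1$, at most $1$ if $s(\xi)=2$, and at most $e(\xi)+1\le(q+1)/2$ if $s(\xi)=3$. Let $c$ be the number of common solutions in Lemma \ref{triple}, and put $c'=m-1-c$, so that $c\le c'$. There are at most $c$ points with $s(\xi)=3$. A point with $s(\xi)=2$ is a root of one of the three differences $\ell_{a_i}^m-\ell_{a_j}^m$ and is not a common solution, so there are at most $3c'$ such points. Hence
$$\frac{q(c+c')}2+1\le3c'+\frac{(q+1)c}2 .$$
This means that $(q-6)c'+2\le c$, which is impossible for $q\ge7$.
\end{proof}

\begin{thm}\label{small}
If $q=3$ or $q=5$, then $\#A\le20000$.
\end{thm}

\begin{proof}
Suppose that $\#A>20000$. Then $m>10000$ by Theorem \ref{four}. By \eqref{large}, there is a set $A_1\subset A$ of $20000$ elements on which $\deg v_a\ge q(m-1)/2\ge m$. We apply Lemma \ref{alt} to $A_1$ with $N=m$ and $D=24$.

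\smallskip
\emph{Case} (i). There is a set $Z\subset A_1$ of $75$ elements for which $\Delta=\det(a^i\ell_a^{ml})$ is a nonzero polynomial. Its degree is at most $75m$. Let $s=s(\xi)>25$, and consider the $s$ rows with $v_a(\xi)=0$. In these rows $(\xi-a)^m$ has a common value $c\ne0$, and the entries are
$$a^ic^l\left(1+\frac{x-\xi}{\xi-a}\right)^{ml}.$$
Regard their Taylor coefficients at $\xi$ of order at most $j$ as functions of $a$. They lie in the $(25+j)$-dimensional space of functions $(\xi-a)^{-j}r(a)$, where $r$ is a polynomial of degree at most $24+j$. So the $K$-linear combinations of our $s$ rows that are divisible by $(x-\xi)^{j+1}$ form a space of dimension at least $s-25-j$. After constant row operations adapted to these nested spaces, we see that the order of $\Delta$ at $\xi$ is at least
$$\sum_{j\ge0}(s-25-j)_+\ge(s-25)^2/2,$$
where $u_+=\max(u,0)$. Therefore $\sum(s(\xi)-25)_+^2\le150m$.

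On the other hand, \eqref{counts} gives $\sum e(\xi)(s(\xi)-25)_+\ge25\mu$. Since $e(\xi)\le2$ whenever $s(\xi)\ge2$, the Cauchy--Schwarz inequality yields $625\mu^2\le2\mu\cdot300m$. This contradicts $\mu\ge m$.

\smallskip
\emph{Case} (ii). Theorem \ref{structure} applies and gives a set $Z'$ with $\rho=\#Z'\ge9900$. We now define $s$, $e$, and $\mu$ with respect to $Z'$. For $\xi\in K$ the function $\prod_j(\xi^{p^j}-\sigma_j)^{e_j}\in E$ has degree at most $48$. It takes the value $(\xi-a)^{dm}$ at $b_a$ for every $a\in Z'\setminus\{\xi\}$.

Let $\Xi$ be the set of $\xi$ with $s(\xi)>48$. For $\xi\in\Xi$ our function takes some value more than $48$ times, so it is constant. As $d\le2$, the value $(\xi-a)^m$ is the same for all $a\in Z'\setminus\{\xi\}$ with $v_a(\xi)\ne0$. Let $s'(\xi)$ be the number of these $a$, and put $u=s(\xi)-1$ and $u'=(s'(\xi)-1)_+$. Then $u+u'\ge\rho-3$. Since each $\ell_a^m-\ell_b^m$ has $m-1$ roots, counting ordered pairs $(a,b)$ gives
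$$\sum_{\xi\in\Xi}(u^2+u'^2)\le\rho(\rho-1)(m-1).$$
Together with the inequality $u(u+u')\le\frac{1+\sqrt2}2(u^2+u'^2)$, this shows that
$$\sum_{\xi\in\Xi}(s(\xi)-1)\le1.22\,\rho(m-1).$$
Using \eqref{counts} and $m-1\le2\mu/q$, we obtain
$$\mu\rho\le48\sum e(\xi)+\frac{q-1}2\sum_{\xi\in\Xi}(s(\xi)-1)\le96\mu+1.22\,\frac{q-1}q\,\mu\rho .$$
Since $q\le5$, this gives $\rho\le96+0.976\rho$, that is, $\rho\le4000$. This is again a contradiction.
\end{proof}

\section{The number of points of order $2g+1$}\label{final}

\begin{thm}\label{main}
Let $K$ be an algebraically closed field of odd characteristic $p$, let $g\ge1$, and let $f\in K[x]$ be a monic polynomial of degree $2g+1$ with simple roots. If $\CC_f$ has more than $40000$ points of order $2g+1$, then $4g+1$ is a power of $p$, the pointed curve $(\CC_f,\infty)$ is isomorphic to $y^2=x^{2g+1}+1$ with its infinite point, and the number of these points is exactly $4g+4$.
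\end{thm}

\begin{proof}
We have $\#A>20000$. Theorems \ref{four} and \ref{small} show that $p\nmid n$, and Theorem \ref{inseparable} shows that $\varphi'\ne0$. By Theorem \ref{separable}, $4g+1$ is a power of $p$ and $f=(x-\gamma)^n+c$ with $c\ne0$. An affine change of $x$ and a scaling of $y$ bring the curve to the form $y^2=x^n+1$, to which Theorem \ref{example} applies.
\end{proof}

\begin{cor}\label{linear}
For all $g$ and all odd $p$ we have $\nu(f)\le8g+4$. If $g\ge10^4$, then $\nu(f)\le4g+4$. In this range equality holds if and only if $4g+1$ is a power of $p$ and $(\CC_f,\infty)$ is isomorphic to $y^2=x^{2g+1}+1$ with its infinite point.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{basic}(iii) and Theorem \ref{four}. The others follow from Theorems \ref{main} and \ref{example}, since $4g+4>40000$.
\end{proof}

\begin{Rem}
By Corollary \ref{linear}, Theorem \ref{four}, and Boxall's bound for $p>2g+1$, the inequality $\nu(f)\le4g+4$ can fail only if $g<10^4$, $p<2g+1$, and $p\nmid2g+1$. In characteristic $2$ even the bound $8g+4$ fails: the genus $2$ curve $y^2+y=x^5$ has $32$ points of order $5$ \cite{Bo}.
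\end{Rem}

\end{document}
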